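\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\End}{\operatorname{End}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{open}[theorem]{Open Problem}

\title{On the classification and (non)existence of exceptional APN and PcN rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, up to extended affine equivalence, the inverse function is the only exceptional APN rational function in characteristic two which is not a polynomial. More generally, every exceptional APN plane curve with at least two places at infinity is equivalent to a conic. In every characteristic, and for every $c\neq0$, an exceptional PcN rational function must be a polynomial. These results come from determining the monodromy of the Walsh transform of an arbitrary non-polynomial rational function, with no restriction on the characteristic.
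\end{abstract}

\section{Introduction}

Almost perfect nonlinear (APN) functions give S-boxes with optimal resistance to differential cryptanalysis \cite{Nyberg}, and they correspond to binary codes correcting two errors. A multiplicative variant of the derivative, introduced in \cite{EFRST}, leads to perfect $c$-nonlinear (PcN) functions.

\begin{definition}
Let $F:\F_Q\to\F_Q$ and $c\in\F_Q$. Then $F$ is \emph{PcN} if $F(x+a)-cF(x)$ is a permutation whenever $(a,c)\ne(0,1)$. For $Q$ even, $F$ is \emph{APN} if $F(x+a)+F(x)$ is at most $2$-to-$1$ for every $a\neq0$.

A rational function $f\in\F_q(x)$ \emph{represents} $F$ if $F(x)=f(x)$ for all $x\in\F_Q$ other than the poles of $f$. It is \emph{exceptional} APN (PcN) if it represents an APN (PcN) function on infinitely many extensions of $\F_q$.
\end{definition}

Hernando and McGuire \cite{HM} showed that the exceptional APN monomials are those of Gold and Kasami--Welch. Aubry, McGuire and Rodier \cite{AMR} conjectured that polynomials give nothing more; see \cite{AJD,AHI} for results in particular degrees and \cite{Fan} for the quadratic case. Bartoli and Calderini \cite{BC} used Galois groups to obtain non-existence results for exceptional PcN monomials.

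The inverse function $1/x$, on which the AES S-box is based, is APN on $\F_{2^n}$ for all odd $n$ \cite{Nyberg}. As a polynomial its degree grows with $n$, so it is not covered by these works. It is natural to ask which other rational functions behave in this way. Non-existence results for special families of APN and planar rational functions are given in \cite{BFG,BT}. Here we answer the question for all rational functions that are not polynomials.

\begin{itemize}
\item If $f\in\F_{2^n}(x)$ has degree $d$ and is not a polynomial, and $2^n\ge 10(4d)^{13/3}$, then $f$ represents an APN function if and only if $n$ is odd and
\[
f(x)=L_1\!\left(\frac1{L_2(x)+a}\right)+L_3(x)+b,
\]
where the $L_i$ are additive and $L_1,L_2$ permute $\F_{2^n}$ (Theorem~\ref{th:apn}).
\item For plane curves of any genus with at least two places at infinity, only conics occur (Theorem~\ref{th:curves}). These are the curves behind the Melas and Zetterberg codes.
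\item For $c\neq0$, no such rational function is exceptional PcN, in any characteristic (Theorem~\ref{th:pcn}).
\end{itemize}
The classification of polynomials is not addressed in this paper.

The main tool is Theorem~\ref{th:big}: once additive symmetries are removed, the monodromy group of the sums $\sum_x\psi(\alpha x+\beta f(x))$ contains the full symplectic or special linear group. When the characteristic is large with respect to the degree, results of this kind are due to Katz \cite[Chapter~7]{Katz}. In small characteristic the difficulty is to rule out imprimitive groups and finite tensor factors. We do so by passing from $\ell$-adic to $p$-adic cohomology, where the monodromy can be computed to first order. This step combines the d\'evissage used by Crew \cite{Crew} for the Deuring--Shafarevich formula with a congruence argument in the style of Minkowski and Silverberg \cite{Silverberg}. The link between the APN property and fourth moments goes back to \cite{CV}; for the link between Sidon sets and monodromy see \cite{FFK}.

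Section~\ref{sec:pre} fixes the notation and states the results we quote. Section~\ref{sec:mon} determines the monodromy. Section~\ref{sec:non} contains the classification and the non-existence results.

\section{Preliminaries}\label{sec:pre}

Let $q$ be a power of a prime $p$, let $k=\overline{\F_q}$, and let $Q$ range over the powers of $q$. An \emph{isogeny} of $\A^2$ is a surjective map given by additive polynomials. Implied constants do not depend on $Q$.

Let $C\subset\A^2$ be an absolutely irreducible curve over $\F_q$, with coordinate functions $x,y$. Denote by $\tilde C$ its normalization and by $\bar C$ its smooth projective model, of genus $g$ and $p$-rank $\gamma$. Let $S=\bar C(k)\setminus\tilde C(k)$ be the set of \emph{places at infinity}, and put
\[
s=|S|,\qquad h=\gamma+s-1=\dim H^1_c(\tilde C_k,\F_p).
\]
\emph{We always assume $h\geq1$.} If $C$ is the graph of a rational function $f$, then $S$ consists of $\infty$ and the finite poles. So $h\ge1$ means that $f$ is not a polynomial.

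The stabilizer $\Lambda=\{w\in k^2: C+w=C\}$ is finite, since otherwise $C$ would be a translate of a copy of $\mathbb G_a$ and $h=0$. Let $\varphi$ be a separable isogeny over $\F_q$ with kernel $\Lambda$. The \emph{reduced curve} $C'=\varphi(C)$ has trivial stabilizer, and $C=\varphi^{-1}(C')$. By the Deuring--Shafarevich formula $h=|\Lambda|h'$, so $h'\geq1$. For a graph we can take $\varphi(x,y)=(L(x),y-M(x))$, with $L,M\in\F_q[x]$ additive. Then $C'$ is the graph of a rational function $f_1$, and
\begin{equation}\label{eq:red}
f(x)=f_1(L(x))+M(x).
\end{equation}

Fix a prime $\ell\neq p$ and a nontrivial character $\psi$ of $\F_p$. For $\xi=(\alpha,\beta)$ write $\langle\xi,\cdot\rangle=\alpha x+\beta y$, and consider the Walsh transform
\[
W_Q(\xi)=\sum_{z\in\tilde C(\F_Q)}\psi(\operatorname{Tr}\langle\xi,z\rangle).
\]
The spaces $H^1_c(\tilde C_k,\mathcal L_\psi(\langle\xi,\cdot\rangle))$ come from the Fourier transform of the intersection complex of $C$, which is a simple perverse sheaf. The following facts are standard \cite{Deligne,Laumon}.
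\begin{itemize}
\item On a dense open set $U$ of the $\xi$-plane these spaces form a geometrically irreducible lisse sheaf $V$, pure of weight one, with Frobenius traces $-W_Q(\xi)$. It is symplectic if $p=2$. Its rank is
\begin{equation}\label{eq:rank}
r=2g-2+\sum_{P\in S}(e_P+1)\ge2,
\end{equation}
where $e_P$ is the largest prime-to-$p$ part of an exponent occurring in the polar parts of $x$ and $y$ at $P$.
\item The group $\Lambda^*$ of all $\xi\in k^2$ such that $\mathcal L_\psi(\langle\xi,\cdot\rangle)$ is trivial on $\tilde C_k$ is finite, by the support condition for a simple perverse sheaf. We have $|W_Q(\xi)|=Q+O(\sqrt Q)$ if $\xi\in\Lambda^*$, and $|W_Q(\xi)|\le r\sqrt Q$ otherwise.
\item For $w\in k^2$, let $\mathcal L_w$ be the sheaf $\mathcal L_\psi(\langle\xi,w\rangle)$ on the $\xi$-plane. We call it a \emph{linear character}. Geometrically, $V\cong V\otimes\mathcal L_w$ if and only if $w\in\Lambda$.
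\item $V=\hat\varphi_*V'$, where $V'$ is the sheaf attached to $C'$ and $\hat\varphi$ is the dual isogeny. The latter is defined on the perfection of $\A^2$ and has a kernel of order $|\Lambda|$.
\end{itemize}

Put $K=k(\alpha,\beta)$, $\Gamma=\operatorname{Aut}(\bar K/K)$ and $\Gamma_0=\operatorname{Aut}(\bar K/\F_q(\alpha,\beta))$. We regard $V$ as a representation of $\Gamma_0$. The \emph{geometric monodromy group} $G$ is the Zariski closure of the image of $\Gamma$. Its identity component is $G^0$ and its Lie algebra is $\g$. A \emph{$Q$-Frobenius} is an element of $\Gamma_0$ acting on $k$ as the $Q$-th power map.

We need the following five theorems.

\begin{theorem}[{\cite[\S1.3, \S3.5]{Deligne}, \cite[Chapter~9]{KS}}]\label{th:deligne}
The group $G^0$ is semisimple, and an open subgroup of $\Gamma_0$ acts on $V$ through $G^0$ and the scalars.

Let $\mathcal V$ be a direct sum of pure, geometrically irreducible sheaves on $U$, each twisted so that its determinant has finite order. As $Q\to\infty$, the Frobenius classes of the points of $U(\F_Q)$ become equidistributed in a coset, determined by $Q$, of a maximal compact subgroup of the geometric monodromy group of $\mathcal V$. Only finitely many cosets occur.
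\end{theorem}

\begin{theorem}[Zarhin, Mori; see \cite{Zarhin}]\label{th:tate}
If $A$ is an abelian variety over a finitely generated field of characteristic $p$, then $\End(A)\otimes\Q_\ell$ is the algebra of Galois-equivariant endomorphisms of the rational $\ell$-adic Tate module of $A$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.4]{Katz}}]\label{th:km}
A semisimple Lie algebra $\g\subset\End(V)$ that acts irreducibly and contains a nilpotent element of rank one is $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$.
\end{theorem}

\begin{theorem}[\cite{Temkin}; \cite{DM,SGA7}]\label{th:pl}
Let $R$ be a valuation ring of $\bar K$ containing $k$, and let $X$ be a smooth projective curve over $\bar K$. Every proper flat $R$-model of $X$ can be modified into a semistable one without changing its semistable locus.

Suppose that the nodes $e$ of a semistable model have local equations $uw=q_e$. Then an open subgroup of the inertia group acts on $H^1(X,\Q_\ell)$ by
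\[
\sigma(m)=m\pm\sum_e t_\sigma(q_e)\,(m,\delta_e)\,\delta_e .
\]
Here $t_\sigma(q_e)$ is the $\ell$-adic Kummer character of $q_e$. The vanishing cycles $\delta_e$ are mutually orthogonal, and the relations among them are the coboundaries of the dual graph.
\end{theorem}

The formula in Theorem~\ref{th:pl} is the Picard--Lefschetz formula, pulled back from the versal deformation of the special fibre.

\begin{theorem}[{\cite[Theorem~5.2]{CM}}]\label{th:cm}
An absolutely irreducible surface of degree $\delta$ in $\A^3$, defined over $\F_Q$, has at least $Q^2-(\delta-1)(\delta-2)Q^{3/2}-5\delta^{13/3}Q$ rational points.
\end{theorem}

\section{A characterization of the monodromy group}\label{sec:mon}

Let $\mathcal O=\Z_p[\zeta_p]$ and $\pi=\zeta_p-1$, and let $\chi:\F_p\to\mathcal O^*$ be a nontrivial character. The $p$-adic counterpart of $V$ is the $\Gamma$-module
\[
T_\chi=H^1_c\big(\tilde C_{\bar K},\mathcal L_\chi(\alpha x+\beta y)\big).
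\]
Denote by $\Gamma^{\rm lin}\subset\Gamma$ the common kernel of all the linear characters.

\begin{lemma}\label{lem:padic}
The $\mathcal O$-module $T_\chi$ is free of rank $h$, and $\Gamma^{\rm lin}$ acts trivially on $T_\chi/\pi^2T_\chi$.
\end{lemma}

\begin{proof}
Put $H=H^1_c(\tilde C_k,\F_p)$. Since $\tilde C$ is affine and $H^2(\bar C_k,\F_p)=0$, we have $H^i_c(\tilde C_k,\F_p)=0$ for $i\neq1$. Let $Y$ be a connected variety over $k$ and let $\mathrm{pr}:\tilde C\times Y\to Y$ be the projection. By proper base change, $R^1\mathrm{pr}_!$ is exact on the sheaves that are successive extensions of the constant sheaf $\F_p$. It sends them to successive extensions of the constant sheaf $H$, and these are locally constant.

For an $\F_p$-torsor $Z$ over $\tilde C\times Y$, let $\mathcal L_Z$ be the rank one $\mathcal O$-sheaf obtained from $Z$ through $\chi$. Every $\mathcal L_Z/\pi^m$ is a successive extension of $\F_p$. Take $Y=\A^2$ and the torsor $t^p-t=\alpha x+\beta y$. Exactness shows that $T_\chi$ is free of rank $h$, and that $T_\chi/\pi^2T_\chi$ is the generic stalk of $R^1\mathrm{pr}_!(\mathcal L_Z/\pi^2)$.

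For any $Y$ and $Z$, the sheaf $R^1\mathrm{pr}_!(\mathcal L_Z/\pi^2)$ is an extension of $H$ by $H$. So $\sigma\in\pi_1(Y)$ acts on it as $1+c_Z(\sigma)$, for a homomorphism $c_Z:\pi_1(Y)\to\End(H)$ compatible with base change. Now
\[
\chi(i+j)-1\equiv(\chi(i)-1)+(\chi(j)-1)\pmod{\pi^2}.
\]
Hence the Baer sum of $\mathcal L_Z/\pi^2$ and $\mathcal L_{Z'}/\pi^2$ equals the Baer sum of $\mathcal L_{Z+Z'}/\pi^2$ and the constant sheaf $\mathcal O/\pi^2$. An exact functor preserves Baer sums, so
\begin{equation}\label{eq:add}
c_{Z+Z'}=c_Z+c_{Z'}.
\end{equation}

For our torsor, each matrix entry of $c_Z$ is the Artin--Schreier class of a polynomial $P(\xi)\in k[\alpha,\beta]$. We may assume that no monomial of $P$ is a $p$-th power. Apply \eqref{eq:add} on $Y=\A^2\times\A^2$ to the torsors of $\langle\xi,\cdot\rangle$ and $\langle\xi',\cdot\rangle$. It shows that the class of $P(\xi+\xi')-P(\xi)-P(\xi')$ is trivial. No monomial of this polynomial is a $p$-th power, so it is zero. Thus $P$ is additive, and therefore linear. It follows that $c_Z$ vanishes on $\Gamma^{\rm lin}$.
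\end{proof}

Let $X$ be the smooth projective model of the cover $t^p-t=\alpha x+\beta y$ of $\tilde C_{\bar K}$. It is totally ramified above each $P\in S$, and it is defined over a finite purely inseparable extension of $\F_q(\alpha,\beta)$. The d\'evissage above, applied to the regular representation of $\F_p$, shows that the $p$-rank of $X$ is
\begin{equation}\label{eq:ds}
ph-(s-1)=p\gamma+(p-1)(s-1).
\end{equation}

\begin{theorem}\label{th:lie}
We have $\End_{G^0}(V)\cong\bigoplus_{w\in\Lambda}\mathcal L_w$. As a representation of $G^0$, the space $V$ is a sum of $|\Lambda|$ pairwise non-isomorphic irreducible summands. In particular, $G^0$ is irreducible if $\Lambda=0$.
\end{theorem}

\begin{proof}
Let $\tau$ generate the Galois group of $X\to\bar C$, and let $A=(1-\tau)\operatorname{Jac}(X)$. Then $H^1(A_{\bar K},\bar\Q_\ell)$ is the sum of the representations $V$ attached to the $p-1$ nontrivial characters of $\F_p$. Likewise $H^1(A_{\bar K},\bar\Q_p)$ is the sum of the spaces $T_\chi\otimes\bar\Q_p$. In particular $A$ has positive $p$-rank.

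Put $\mathcal R=\End(A_{\bar K})\otimes\Q$. The group $\Gamma$ acts on $\mathcal R$ through a finite quotient. By Theorem~\ref{th:deligne}, every element of $\End_{G^0}(V)$ commutes with an open subgroup of $\Gamma_0$. By Theorem~\ref{th:tate}, $\End_{G^0}(V)$ is therefore a $\Gamma$-submodule of $\mathcal R\otimes\bar\Q_\ell$.

We claim that $\mathcal R$ acts faithfully on $H^1(A_{\bar K},\Q_p)$. Each isotypic component of $A_{\bar K}$ is stable under $\tau$. The characteristic polynomial of $\tau$ on its $\ell$-adic cohomology is rational, so this cohomology has a nonzero part in $V$. Since $V$ is irreducible, $\Gamma$ permutes the isotypic components transitively. They all have the same $p$-rank, which must be positive. Thus no simple factor of $\mathcal R$ acts as zero, and the claim follows.

Let $\sigma\in\Gamma^{\rm lin}$. By Lemma~\ref{lem:padic}, every eigenvalue $\lambda$ of $\sigma$ on $H^1(A_{\bar K},\bar\Q_p)$ satisfies $|\lambda-1|_p\le|\pi|_p^2$. By the claim, the eigenvalues of $\sigma$ on $\mathcal R$ are ratios of such numbers, so they satisfy the same inequality. They are also roots of unity, and a root of unity $\zeta\neq1$ has $|\zeta-1|_p\ge|\pi|_p$. Hence they all equal $1$. Since $\sigma$ has finite order on $\mathcal R$, it acts trivially.

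Consequently $\End_{G^0}(V)$ is a direct sum of linear characters. If $\mathcal L_w$ occurs, then $V\cong V\otimes\mathcal L_w$, so $w\in\Lambda$. By Schur's lemma it occurs only once. Thus $\dim\End_{G^0}(V)\le|\Lambda|$. On the other hand, $V=\hat\varphi_*V'$ splits into $|\Lambda|$ nonzero summands under $G^0$. All the assertions follow.
\end{proof}

The translations by $\Lambda$ lift to $X$, via $(z,t)\mapsto(z+w,t+t_w)$ with $t_w^p-t_w=\langle\xi,w\rangle$. These lifts form an abelian group $\tilde\Lambda$ of order $p|\Lambda|$. Its eigenspaces in $V$ are the stalks of $V'$ at the points of $\hat\varphi^{-1}(\xi)$, that is, the summands of Theorem~\ref{th:lie}.

Next we produce unipotent elements.

\begin{lemma}\label{lem:N}
If $s\ge2$, then $\g$ contains an element $N\ne0$ with $N^2=0$ and with the following properties.
\begin{itemize}
\item[(i)] For every $Q$, some $Q$-Frobenius normalizes the line spanned by $N$.
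\item[(ii)] If $C$ is the graph of a rational function, then $N$ has rank one.
\item[(iii)] If $C'$ has only one place at infinity, then $N$ has rank at most one on each irreducible $G^0$-summand of $V$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an irrational number $\varepsilon>0$ and a valuation $v$ of $\bar K$, trivial on $k$, with $v(\alpha)=\varepsilon$ and $v(\beta)=1$. Let $R$ be its valuation ring.

For $P\in S$, let $u$ be a local parameter and let $a_P,b_P$ be the pole orders of $x,y$. Let $q_P$ be whichever of $\alpha^{1/a_P}$ and $\beta^{1/b_P}$ has the smaller valuation, ignoring a coordinate that has no pole at $P$. This splits $S$ as $S_\alpha\sqcup S_\beta$. We write $d_P$ for the pole order that was used.

Blow up the ideals $(u,q_P)$ in $\bar C\times\operatorname{Spec}R$. The new special fibre consists of $\bar C$ and of a line $Z_P$ for each $P$, attached at a node $uw=q_P$. The function $\alpha x+\beta y$ is regular outside the strict transforms of the sections $P$. It reduces to $0$ on $\bar C$, and to a nonzero multiple of $w^{d_P}$ on $Z_P$.

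Outside those sections, the equation $t^p-t=\alpha x+\beta y$ therefore defines an \'etale cover, which is semistable. Its special fibre consists of $p$ copies of $\bar C$ and of one irreducible curve above each $Z_P$. That curve meets each copy of $\bar C$ in one node with parameter $q_P$. Using Theorem~\ref{th:pl}, complete this cover to a semistable model of $X$.

The dual graph contains the complete bipartite graph $K_{p,s}$, so its first Betti number $b_1$ is at least $(p-1)(s-1)$. The group $H^1(\cdot,\F_p)$ of the special fibre has dimension at least $p\gamma+b_1$, and it injects into $H^1(X,\F_p)$. By \eqref{eq:ds} we get $b_1=(p-1)(s-1)$. So all the remaining edges are bridges, and their vanishing cycles are zero.

The $p$ vanishing cycles above $P$ are permuted cyclically by $\tau$. They determine a vector $\delta_P\in V$ and a linear form $\delta_P^*$ on $V$. The only relations among these are $\sum_P\delta_P=0$ and $\sum_P\delta_P^*=0$, and we have $\delta^*_P(\delta_{P'})=0$ for all $P,P'$. By Theorem~\ref{th:pl}, with a suitable common normalization, an open subgroup of inertia acts on $V$ by
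\[
\sigma\mapsto 1+t_\sigma(\alpha)N_\alpha+t_\sigma(\beta)N_\beta,
\]
where
\[
N_\alpha=\sum_{P\in S_\alpha}\frac{\delta_P\otimes\delta_P^*}{d_P},\qquad
N_\beta=\sum_{P\in S_\beta}\frac{\delta_P\otimes\delta_P^*}{d_P}.
\]
Since $v(\alpha)$ and $v(\beta)$ are linearly independent over $\Q$, the pairs $(t_\sigma(\alpha),t_\sigma(\beta))$ fill an open subgroup of $\Z_\ell^2$. Hence $N_\alpha,N_\beta\in\g$.

Both elements have square zero. Each is nonzero if its index set is nonempty. Indeed, it is given by a diagonal form with positive rational entries on that set, restricted to the vectors in $\Q^S$ with coordinate sum zero, and $s\ge2$. Let $N=N_\alpha$ if $S_\alpha\neq\emptyset$, and $N=N_\beta$ otherwise.

(i) The decomposition group of $v$ in $\Gamma_0$ contains a $Q$-Frobenius. Conjugation by it multiplies both Kummer characters by $Q$, so it scales $N$.

(ii) Choose $\varepsilon<1/\deg f$. Then $S_\alpha=\{\infty\}$, and $N$ has rank one.

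(iii) In this case $\Lambda$ is transitive on $S$. The group $\tilde\Lambda$ acts on the \'etale cover constructed above, so it permutes the lines spanned by the $\delta_P$ transitively. A transitive monomial representation of an abelian group is multiplicity free. Thus the span of the $\delta_P$, which contains the image of $N$, meets each eigenspace of $\tilde\Lambda$ in dimension at most one.
\end{proof}

\begin{theorem}\label{th:big}
Let $f\in\F_q(x)$ be a rational function which is not a polynomial and whose graph has $\Lambda=0$. Then $G^0$ is $\mathrm{SL}_r$ or $\mathrm{Sp}_r$. If $p=2$, then $G=\mathrm{Sp}_r$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:lie}, $\g$ is irreducible. By Lemma~\ref{lem:N}(ii), it contains a nilpotent element of rank one. Now apply Theorem~\ref{th:km}. For $p=2$ we also have $G\subset\mathrm{Sp}_r$.
\end{proof}

By \eqref{eq:red}, the condition $\Lambda=0$ can always be achieved.

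\section{Non-existence results for APN and PcN rational functions}\label{sec:non}

Let $p=2$ for the moment. A solution of
\begin{equation}\label{eq:quad}
z_1+z_2+z_3+z_4=0,\qquad z_i\in C(\F_Q),
\end{equation}
is \emph{trivial} if the $z_i$ are equal in pairs. A function is APN exactly when its graph gives only trivial solutions. We say that $C$ is \emph{exceptional APN} if the number of nontrivial solutions is $o(Q^2)$ as $Q$ runs through an infinite set $\mathcal Q$. Changing boundedly many points alters the count by $O(Q)$. So the graph of an exceptional APN rational function is an exceptional APN curve, and we may count on $\tilde C$ instead of $C$.

By a \emph{conic} we mean a curve $D:\nu(u_1,u_2)=1$, where $\nu$ is a quadratic form over $\F_q$ with two distinct linear factors over $k$. A conic has no nontrivial solutions. Indeed, over $k$ it becomes $\{(u,1/u)\}$. If $\sum u_i=\sum 1/u_i=0$, then $\prod_{i=1}^4(T-u_i)$ is a square.

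Let $F$ be a $Q$-Frobenius, and let $m(Q)$ be the trace of conjugation by $F$ on $\End_G(V\otimes V)$. The number of solutions of \eqref{eq:quad} on $\tilde C$ is $Q^{-2}\sum_\xi W_Q(\xi)^4$. Each $\xi\in\Lambda^*(\F_Q)$ contributes $Q^2+O(Q^{3/2})$, and the other points outside $U$ contribute $O(Q)$ in total. On $U$ we use the trace formula, Deligne's bounds and the self-duality of $V$. This gives
\begin{equation}\label{eq:moment}
\big(|\Lambda^*(\F_Q)|+m(Q)\big)Q^2+O(Q^{3/2})
\end{equation}
solutions, of which $3Q^2+O(Q^{3/2})$ are trivial.

\begin{corollary}\label{cor:irr}
Let $p=2$, and let $f\in\F_q(x)$ be a rational function which is not a polynomial and whose graph has $\Lambda=\Lambda^*=0$.
\begin{itemize}
\item[(i)] The values $W_Q(\xi)/\sqrt Q$ are asymptotically distributed as the trace of a random matrix in $\mathrm{USp}(r)$. The nonlinearity of $f$ on $\F_Q$ is $Q/2-(r/2+o(1))\sqrt Q$.
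\item[(ii)] If $r>2$, the surface $f(x)+f(y)+f(z)+f(x+y+z)=0$ has exactly one geometric component besides the planes $x=y$, $x=z$ and $y=z$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~\ref{th:big}, the normalized Frobenius elements lie in $G=\mathrm{Sp}_r$. Part (i) follows from Theorem~\ref{th:deligne} and the bound $|W_Q(\xi)|\le r\sqrt Q$ for $\xi\neq0$. For $r>2$ we have $m(Q)=3$. So \eqref{eq:moment} and the Lang--Weil estimate show that there are four components in all.
\end{proof}

For a general curve we do not know $G$, but a lower bound on $m(Q)$ is enough.

\begin{lemma}\label{lem:three}
Let $p=2$ and $\Lambda=0$. Suppose that $\g$ contains an element $N\neq0$ with $N^2=0$, which either has rank one or satisfies Lemma~\ref{lem:N}(i). Then $m(Q)\ge2$, and $m(Q)\geq3$ if $r>2$.
\end{lemma}

\begin{proof}
The algebra $\End_G(V\otimes V)$ is a product of matrix algebras, and $F$ acts on it as an automorphism of finite order. A factor moved by $F$ contributes $0$ to the trace. On a stable factor, $F$ is conjugation by a matrix $B$ of finite order, and it contributes $|\operatorname{tr}B|^2\ge0$. So $m(Q)$ is at least the number of $F$-stable irreducible $G$-constituents of multiplicity one in $V\otimes V$.

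By Theorem~\ref{th:lie}, $V$ is an irreducible $\g$-module. Let $\lambda$ be its highest weight. The trivial module and $V_{2\lambda}$ are two constituents of the required kind. We find a third one when $r>2$.

Suppose first that $\g=\g_1\oplus\dots\oplus\g_j$ has $j\geq2$ simple factors. Then $V=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_j}$, with each factor self-dual. By Theorem~\ref{th:km}, $N$ does not have rank one, so we may choose $F$ normalizing its line. Since $N^2=0$, the element $N$ lies in a single factor, say $\g_1$, and $F$ preserves this factor. Hence the $G$-orbit $J$ of $\g_1$ is stable under $F$. Each $V_{2\lambda_i}$, with the other factors acting trivially, occurs once in $V\otimes V$. So $\bigoplus_{i\in J}V_{2\lambda_i}$ is a third constituent.

Suppose now that $\g$ is simple, with highest root $\theta$. The closure of the adjoint orbit of $N$ contains the root vector $e_\theta$. So $e_\theta^2=0$ on $V$, and $\langle\lambda,\theta^\vee\rangle\le1$. Every simple coroot occurs in $\theta^\vee$, so $\lambda$ is a fundamental weight. Let $\rho$ be the corresponding simple root. The module $V_{2\lambda-\rho}$ occurs once in $V\otimes V$. It is stable under $G$ and $F$, because both preserve $\lambda$. It is trivial only if $2\lambda=\rho$, which means that $\g=\mathfrak{sl}_2$ and $r=2$.
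\end{proof}

\begin{theorem}\label{th:curves}
Let $p=2$, and let $C$ be an exceptional APN curve with at least two places at infinity. Then there are a conic $D$, isogenies $\varphi,\Psi$ defined over $\F_q$, and $w\in\F_q^2$ such that
\[
\varphi(C)=w+\Psi(D).
\]
For all large $Q\in\mathcal Q$, both $\varphi$ and $\Psi$ permute $\F_Q^2$. Thus, up to boundedly many points, $C(\F_Q)$ is the image of $D(\F_Q)$ under an $\F_2$-affine permutation.
\end{theorem}

\begin{proof}
Let $Q\in\mathcal Q$ be large. A nonzero $w'\in\Lambda(\F_Q)$ would give about $Q^2$ nontrivial solutions $(z,z+w',z',z'+w')$. So $\varphi$ permutes $\F_Q^2$, and $C'$ is exceptional APN along $\mathcal Q$.

The curve $C'$ satisfies the hypothesis of Lemma~\ref{lem:three}. If it has at least two places at infinity, this is Lemma~\ref{lem:N}(i) for $C'$. Otherwise, Lemma~\ref{lem:N}(iii) for $C$ gives a nilpotent element of rank one in the Lie algebra attached to $C'$. From now on all the notation refers to $C'$.

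By \eqref{eq:moment}, $|\Lambda^*(\F_Q)|+m(Q)=3+o(1)$. Lemma~\ref{lem:three} then gives $r=2$ and $\Lambda^*(\F_Q)=0$. By \eqref{eq:rank} and $h\ge1$, every $e_P$ equals $1$, and $(g,s)$ is $(1,1)$ or $(0,2)$.

Suppose that $(g,s)=(1,1)$. Modulo elements of the form $t^2+t$, the polar part of $\langle\xi,\cdot\rangle$ is $\kappa(\xi)/u$, where $u$ is a local parameter. A power of $\kappa$ is an additive polynomial on $k^2$, so $\kappa$ has infinite kernel. This kernel maps to the finite group $H^1(\bar C_k,\F_2)$. Hence $\Lambda^*$ is infinite, a contradiction.

So $(g,s)=(0,2)$, and the normalization of $C'$ is isomorphic over $\F_q$ to a conic $D$. Over $k$, the conic has a coordinate $u$ such that $u$ and $1/u$ are linear forms in $u_1,u_2$. Since both $e_P$ equal $1$, each of $x,y$ is a constant plus an additive polynomial in $u$ and $1/u$, hence in $u_1$ and $u_2$. This expression is unique, so its coefficients lie in $\F_q$. Thus $C'=w+\Psi(D)$, with $\Psi$ additive and birational on $D$. The map $\Psi$ is surjective, because $C'$ is not a translate of a subgroup.

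Finally, suppose that $\Psi$ does not permute $\F_Q^2$. Then some nonzero $\xi\in\F_Q^2$ annihilates $\Psi(\F_Q^2)$ under the trace pairing. This gives $|W_Q(\xi)|\ge Q-1$, so $\xi\in\Lambda^*(\F_Q)$, a contradiction.
\end{proof}

\begin{theorem}\label{th:apn}
Let $q=2^n$, and let $f\in\F_q(x)$ be a rational function of degree $d$ which is not a polynomial. Assume that $q\geq10(4d)^{13/3}$. Then $f$ represents an APN function on $\F_q$ if and only if $n$ is odd and
\begin{equation}\label{eq:inv}
f(x)=L_1\!\left(\frac1{L_2(x)+a}\right)+L_3(x)+b,
\end{equation}
where $a,b\in\F_q$, the $L_i\in\F_q[x]$ are additive, and $L_1,L_2$ permute $\F_q$. The APN function is then unique, and it is extended affine equivalent to $x^{q-2}$.

In particular, every exceptional APN rational function in characteristic two is either a polynomial or of the form \eqref{eq:inv}.
\end{theorem}

\begin{proof}
Suppose that $f$ represents an APN function. Let $\Phi$ be the numerator, in lowest terms, of $f(x)+f(y)+f(z)+f(x+y+z)$. Its degree is at most $\delta=4d$. Every zero of $\Phi$ in $\F_q^3$ lies on one of the three trivial planes, or on one of at most $\delta$ planes where a summand has a pole. The latter planes are not components of $\Phi=0$.

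Thus an absolutely irreducible factor of $\Phi$ over $\F_q$, other than the trivial planes, has at most $(\delta+3)\delta q$ rational zeros. By Theorem~\ref{th:cm} it has at least $q^2-\delta^2q^{3/2}-5\delta^{13/3}q$. Since $q\ge10\delta^{13/3}$, the first number is less than $0.01q^2$ and the second is more than $0.18q^2$. So there is no such factor.

The same is then true over $\F_{q^j}$ for all $j\equiv1\pmod{\delta!}$. Over these fields there are only $O(q^j)$ nontrivial solutions, so the graph of $f$ is an exceptional APN curve.

Write $f=f_1\circ L+M$ as in \eqref{eq:red}. By the proof of Theorem~\ref{th:curves}, $L$ permutes $\F_q$, and the graph of $f_1$ has exactly two places at infinity, both with $e_P=1$. Hence $f_1$ has a single finite pole $a$, which lies in $\F_q$, and
\[
f_1(x)=L_1\big(1/(x+a)\big)+M_1(x)+b
\]
with $L_1,M_1$ additive. Here $\Psi(u_1,u_2)=(u_1,L_1(u_2)+M_1(u_1))$. Since $\Psi$ is a permutation, $L_1$ permutes $\F_q$. This proves \eqref{eq:inv}.

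It remains to decide when the function equal to $1/x$ on $\F_q^*$ and to $v$ at $0$ is APN. The hyperbola has no nontrivial solutions. So this happens exactly when $v$ is not a value of
\[
\frac1x+\frac1y+\frac1{x+y}=\frac{x^2+xy+y^2}{xy(x+y)}
\]
with $x,y$ distinct and nonzero. By homogeneity, every nonzero value occurs. The value $0$ occurs if and only if $n$ is even. So the function is APN if and only if $n$ is odd and $v=0$.
\end{proof}

We now return to arbitrary characteristic.

\begin{theorem}\label{th:pcn}
Let $c\in\F_q^*$, and let $f\in\F_q(x)$ be a rational function which is not a polynomial. Then $f$ represents a PcN function on only finitely many extensions of $\F_q$.
\end{theorem}

\begin{proof}
Suppose that $f$ represents a PcN function $F$ on $\F_Q$ for infinitely many $Q$. The Walsh transform $\hat F$ differs from $W_Q$ by $O(1)$.

Let $V_c$ be the pullback of $V$ under $(\alpha,\beta)\mapsto(\alpha,c\beta)$, and apply Theorem~\ref{th:deligne} to $V\oplus V_c$. We may assume that all our $Q$ give the same compact coset $\mathcal K$.

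Both $V$ and $V_c$ are direct images of $V'$ under isogenies. The identity component of the fibre product of these isogenies is geometrically connected and maps onto the $\xi$-plane. So, for large $Q$, it has a rational point above the locus where both sheaves are lisse. The Frobenius class of the image point stabilizes one irreducible $G^0$-summand of $V$, and also one of $V_c$. Let $\mathcal K_0$ be a connected component of $\mathcal K$ meeting this class.

On $\mathcal K_0$, the trace of $V$ is a nonempty sum of nonzero matrix coefficients. By Theorem~\ref{th:lie}, they belong to pairwise non-isomorphic irreducible representations of $G^0$. These representations are nontrivial, because they are conjugate under $G$ and $\g\ne0$ by Lemma~\ref{lem:N}. So the trace of $V$ is a nonconstant regular function on $\mathcal K_0$. The same holds for $V_c$.

Let $c\neq1$. The number of triples $(x,y,a)$ with
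\[
F(x+a)-cF(x)=F(y+a)-cF(y)
\]
is $Q^{-2}\sum_{\alpha,\beta}|\hat F(\alpha,\beta)|^2|\hat F(\alpha,c\beta)|^2$. Since $F$ is PcN, this number is $Q^2$, which is already the contribution of $(0,0)$. So all the other terms vanish. By equidistribution, the product of the two traces vanishes on $\mathcal K$. This is impossible, since both are nonzero analytic functions on the connected manifold $\mathcal K_0$.

Let $c=1$. Then $|\hat F(\alpha,\beta)|^2=Q$ for $\beta\neq0$, so the trace of $V$ has absolute value $1$ on $\mathcal K_0$. It is therefore an invertible regular function on a coset of the connected semisimple group $G^0$. Such a function is constant, a contradiction.
\end{proof}

We close with two questions that our method leaves open.

\begin{open}
Classify the exceptional APN curves of positive genus with a single place at infinity. Theorem~\ref{th:lie} applies when the $2$-rank is positive, but Lemma~\ref{lem:N} does not.
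\end{open}

\begin{open}
Classify the non-polynomial rational functions whose $c$-derivatives are at most $2$-to-$1$ over infinitely many extensions, for $c\neq0$ and $(p,c)\neq(2,1)$. Here the fourth moment alone does not distinguish them from generic functions.
\end{open}

\end{document}
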